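\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\bal}{bal}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NULL}{\mathbf{NULL}}
\newcommand{\AR}{\widetilde{\mathrm{R}}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Faster Algorithms and a Lower Bound for Strongly Connected Steiner Subgraph Parameterized by Treewidth and Pathwidth}
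\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Strongly Connected Steiner Subgraph} (SCSS), one selects as few arcs of a digraph as possible so that given terminals can all reach each other. Jabal Ameli, Koana, Nederlof and Wang solved it in randomized time $17^{\tw}n^{O(1)}$. They asked for the optimal base, for treewidth and for pathwidth.

We improve the running time to $16.6^{\tw}n^{O(1)}$ on tree decompositions and to $13^{\pw}n^{O(1)}$ on path decompositions. We use a characterization of strong connectivity by two undirected spanning trees, and a convolution algorithm that is exponentially faster than the Fourier transform approach.

We also show that no base below $5+2\sqrt3>8.46$ is possible, even for pathwidth, unless the primal pathwidth SETH fails. This follows from progress on a second question of the same authors: the largest induced matching of the compatibility matrix for strong connectivity on $k+1$ vertices has size between $(4+2\sqrt3-o(1))^k$ and $12^k$. Our upper and lower bounds do not meet, and the optimal base remains open.
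\end{abstract}

\section{Introduction}\label{sec:intro}

Connectivity in undirected graphs of small treewidth is by now well understood. The Cut\&Count method of Cygan et al.~\cite{CNPPRW} solves \textsc{Steiner Tree} in randomized time $O^*(3^{\tw})$,\footnote{$O^*$ suppresses polynomial factors. Throughout, $\tw$ and $\pw$ denote the width of a tree or path decomposition of the underlying undirected graph that is supplied with the input.} and Bodlaender et al.~\cite{BCKN} gave deterministic single-exponential algorithms. For several problems the base is matched by a reduction from satisfiability, in the style of Lokshtanov, Marx and Saurabh~\cite{LMS}. Examples are the base $3$ for \textsc{Steiner Tree}~\cite{CNPPRW} and the base $2+\sqrt2$ for \textsc{Hamiltonian Cycle} on path decompositions~\cite{CKN}.

Much less is known about strong connectivity, where the basic problem is the following.

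\defproblem{Strongly Connected Steiner Subgraph (SCSS)}{A digraph $D=(V,A)$, terminals $T\subseteq V$, and an integer $t$.}{Is there a set $X$ of at most $t$ arcs such that $T$ lies in one strong component of $(V,X)$?}

Jabal Ameli, Koana, Nederlof and Wang~\cite{JKNW} gave a Monte Carlo algorithm for \textsc{SCSS} with running time $O^*(17^{\tw})$. It applies Cut\&Count to an out-branching and an in-branching at the same time. To our knowledge this is the best previous bound for both treewidth and pathwidth. Later work has considered other parameters, such as the number of vertices~\cite{KPSXZ} and the number of added arcs in the augmentation problem~\cite{KK}. Open Question~1 of~\cite{JKNW} asks for the optimal base, and its authors suggest treating pathwidth first.

\subparagraph{Related Problems.}
The case $T=V$ is called \textsc{Strongly Connected Spanning Subgraph} (\textsc{SCSpS}). \textsc{Minimum Equivalent Graph} (\textsc{MEG}) asks for the fewest arcs that preserve all reachabilities of a digraph. \textsc{$2$-Edge Connected Spanning Subgraph} (\textsc{$2$-ECSS}) asks for the fewest edges that keep an undirected graph $2$-edge connected. Both reduce to \textsc{SCSpS} without increasing the width~\cite[Section~1 and Appendix~A]{JKNW}.

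\subsection{Our results}

\subparagraph{Treewidth and Pathwidth.}
Our main result improves Theorem~1 of~\cite{JKNW}.

\begin{theorem}\label{thm:alg}
\textsc{SCSS} has a Monte Carlo algorithm without false positives that runs in time $O^*(16.6^{\tw})$ on tree decompositions and in time $O^*(13^{\pw})$ on path decompositions. When $T=V$, the running times are $O^*(15.6^{\tw})$ and $O^*(12^{\pw})$.
\end{theorem}

The algorithm of~\cite{JKNW} stores two degree bits and two cut bits for every used vertex of a bag. We keep its framework, but show that only the \emph{difference} of the two degrees matters. The algorithm may then find two trees that are not branchings, but their union is still strongly connected. This leaves $3\cdot 4+1=13$ states per vertex.

A join now requires a truncated convolution over $\{-1,0,1\}^q$. Embedding it into $\ZZ_4^q$ would bring the base back to $17$. We compute it with $O(3.9^q)$ operations by a speedup argument for asymptotic tensor rank, following Coppersmith and Winograd~\cite{CW82}, Strassen~\cite{Str88}, and Alman and Li~\cite{AL}.

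The reductions above give the same improvement for the related problems.

\begin{corollary}
\textsc{SCSpS}, \textsc{MEG} and \textsc{$2$-ECSS} have Monte Carlo algorithms with running times $O^*(15.6^{\tw})$ and $O^*(12^{\pw})$.
\end{corollary}

\subparagraph{Induced Matchings.}
Let $\ell(k)$ be the largest number of pairs $(A_i,B_i)$ of arc sets on a common set of $k+1$ vertices such that $A_i\cup B_j$ strongly connects these vertices exactly when $i=j$. Open Question~2 of~\cite{JKNW} asks how fast this quantity grows.

\begin{theorem}\label{thm:match}
$(4+2\sqrt3-o(1))^k\le \ell(k)\le 12^k$.
\end{theorem}

The lower bound comes from a construction that turns families of growth rate $\lambda$ into families of growth rate $2+2\sqrt\lambda$. The number $4+2\sqrt3$ is the fixed point of this map.

\subparagraph{Lower Bound.}
The \emph{primal pathwidth SETH} (pw-SETH) of Lampis~\cite{Lam} asserts that for no $\delta>0$ can $3$-SAT be solved in time $O^*((2-\delta)^p)$, given a path decomposition of width $p$ of the primal graph. It is implied by the Strong Exponential Time Hypothesis (SETH). We use the weaker assumption because refutations of ETH, and hence of SETH, have been announced; see~\cite{KPSXZ}. To our knowledge they do not affect pw-SETH.

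\begin{theorem}\label{thm:lb}
Assume pw-SETH, and let $0<\eps<1$. Then \textsc{SCSS} cannot be solved in time $O^*((5+2\sqrt3-\eps)^{\pw})$, and \textsc{SCSpS} cannot be solved in time $O^*((4+2\sqrt3-\eps)^{\pw})$. The same holds for randomized algorithms under the randomized version of pw-SETH.
\end{theorem}

Under the randomized hypothesis, the optimal base for \textsc{SCSS} therefore lies in $[8.46,13]$ for pathwidth and in $[8.46,16.6]$ for treewidth. We do not determine it, so both questions of~\cite{JKNW} are answered only in part.

\subparagraph{Organization.}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, using a convolution algorithm that is given in Section~\ref{sec:conv}. Sections~\ref{sec:match} and~\ref{sec:lb} prove Theorems~\ref{thm:match} and~\ref{thm:lb}. Section~\ref{sec:open} lists what remains open.

\section{Parameterization by Treewidth and Pathwidth}\label{sec:alg}

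We may assume that $D$ has no loops and that $|T|\ge2$. Fix a terminal $r$. The instance is positive exactly when $D$ has a strongly connected subgraph $(U,X)$ with $T\subseteq U$ and $|X|\le t$.

\subsection{Preliminaries}

\paragraph*{Decompositions.}
A tree decomposition assigns a bag $\beta(x)\subseteq V$ to every node $x$ of a tree. The ends of each arc must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The width is $\max_x|\beta(x)|-1$. In a path decomposition the tree is a path.

In polynomial time, and without increasing the width, a decomposition can be made \emph{nice}~\cite{CNPPRW}. The tree is then rooted, and the root and the leaves have empty bags. A node with one child introduces a vertex, forgets a vertex, or introduces an arc between two vertices of its bag. Every other inner node is a \emph{join}, with two children whose bags equal its own. Each arc is introduced exactly once. A path decomposition yields a nice decomposition without joins.

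Let $V_x$ be the union of the bags in the subtree of $x$, and let $A_x$ be the set of arcs introduced in that subtree.

\paragraph*{Isolation.}
\begin{lemma}[\cite{MVV}]\label{lem:iso}
Let $\mathcal F$ be a nonempty family of subsets of a finite set $\Omega$. Give the elements of $\Omega$ independent uniform weights from $\{1,\dots,2|\Omega|\}$. With probability at least $1/2$, exactly one member of $\mathcal F$ has minimum total weight.
\end{lemma}

\paragraph*{Characterization via Two Spanning Trees.}
A \emph{spanning tree} of a vertex set $U$ is a set of $|U|-1$ arcs on $U$ that connects $U$ when directions are ignored. For arc sets $F_1,F_2$, the \emph{balance} of a vertex $v$ is
\[
\bal_{F_1,F_2}(v)=\indeg_{F_1}(v)-\outdeg_{F_2}(v).
\]
The balances of all vertices sum to $|F_1|-|F_2|$.

\begin{lemma}\label{lem:trees}
A digraph $(U,X)$ is strongly connected if and only if there are spanning trees $F_1,F_2\subseteq X$ of $U$ with $\bal_{F_1,F_2}(v)=0$ for all $v\in U$. In that case they can be chosen with $\indeg_{F_1}(v)=\outdeg_{F_2}(v)=1$ for all $v\ne r$, for any prescribed $r\in U$.
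\end{lemma}
\begin{proof}
If $(U,X)$ is strongly connected, let $F_1$ be an out-branching and $F_2$ an in-branching, both rooted at $r$.

Otherwise, some nonempty set $S\subsetneq U$ is entered by no arc of $X$. Let $F_1,F_2\subseteq X$ be any spanning trees. The arcs of $F_1$ with head in $S$ form a forest on $S$, so there are at most $|S|-1$ of them. The arcs of $F_2$ with tail outside $S$ form a forest on $U\setminus S$. Hence at least
\[
(|U|-1)-(|U\setminus S|-1)=|S|
\]
arcs of $F_2$ have their tail in $S$. It follows that $\sum_{v\in S}\bal_{F_1,F_2}(v)\le-1$.
\end{proof}

\paragraph*{Truncated Convolution.}
Put $\Delta=\{-1,0,1\}$. For functions $f,g$ from $\Delta^q$ to a commutative $\FF_2$-algebra, define
\[
(f\star g)(b)=\sum_{\substack{b',b''\in\Delta^q\\ b'+b''=b}}f(b')g(b'')\qquad(b\in\Delta^q),
\]
where vectors are added in $\ZZ^q$. The next lemma is proved in Section~\ref{sec:conv}.

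\begin{lemma}\label{lem:conv}
All values of $f\star g$ can be computed with $O(3.9^q)$ additions and multiplications. Every multiplication takes a sum of values of $f$ times a sum of values of $g$.
\end{lemma}

\subsection{Cut \& Count}

\begin{definition}
A \emph{partial candidate} at a node $x$ is a triple $(U,F_1,F_2)$, where $T\cap V_x\subseteq U\subseteq V_x$ and $F_1,F_2\subseteq A_x$ are sets of arcs on $U$, such that:
\begin{enumerate}
\item[(C1)] $\bal_{F_1,F_2}(v)=0$ for every $v\in U\setminus\beta(x)$;
\item[(C2)] $\bal_{F_1\cap A_y,F_2\cap A_y}(v)\in\Delta$ for every node $y$ in the subtree of $x$, including $x$, and every $v\in U\cap\beta(y)$.
\end{enumerate}
A partial candidate at the root is a \emph{candidate}. It is \emph{good} if $F_1$ and $F_2$ are spanning trees of $U$ and $|F_1\cup F_2|\le t$.
\end{definition}

\begin{lemma}\label{lem:good}
The instance is positive if and only if a good candidate exists.
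\end{lemma}
\begin{proof}
For a good candidate, $(U,F_1\cup F_2)$ is strongly connected by (C1) and Lemma~\ref{lem:trees}. Conversely, take the two branchings of a solution $(U,X)$ given by Lemma~\ref{lem:trees}. They satisfy (C1). They also satisfy (C2), since every vertex is entered by at most one arc of $F_1$ and left by at most one arc of $F_2$.
\end{proof}

\paragraph*{The Cut Part.}
A \emph{cut pair} for a partial candidate consists of maps $c_1,c_2\colon U\to\{0,1\}$. For $h=1,2$ we require $c_h(u)=c_h(v)$ for all $(u,v)\in F_h$, and $c_h(r)=0$ if $r\in U$. A candidate has exactly $2^{\cc(U,F_1)+\cc(U,F_2)-2}$ cut pairs, where $\cc$ counts weak components.

\paragraph*{The Count Part.}
Choose weights $\omega$ on $\Omega=A\times\{1,2\}$ as in Lemma~\ref{lem:iso}, and put $\omega(F_1,F_2)=\sum_h\sum_{a\in F_h}\omega(a,h)$. Assign to a partial candidate at $x$ the monomial
\[
\zeta_1^{|U\setminus\beta(x)|}\,\zeta_2^{|F_1|}\,\zeta_3^{|F_1\cup F_2|}\,\zeta_4^{\omega(F_1,F_2)}\in\FF_2[\zeta_1,\zeta_2,\zeta_3,\zeta_4].
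\]
Let $\Pi$ be the sum of these monomials over all candidates and all their cut pairs.

\begin{lemma}\label{lem:dp}
The polynomial $\Pi$ can be computed within the time bounds of Theorem~\ref{thm:alg}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Accept if $\Pi$ contains a monomial $\zeta_1^{m}\zeta_2^{m-1}\zeta_3^{i}\zeta_4^{w}$ with $i\le t$.

Modulo $2$, a candidate contributes to $\Pi$ exactly when both $F_1$ and $F_2$ connect $U$. By (C1), every candidate has $|F_1|=|F_2|$. The coefficient of the above monomial is therefore the parity of the number of good candidates with $|U|=m$, $|F_1\cup F_2|=i$ and weight $w$. By Lemma~\ref{lem:good}, negative instances are rejected.

Since $|U|\ge2$, a good candidate is determined by the subset $(F_1\times\{1\})\cup(F_2\times\{2\})$ of $\Omega$. On a positive instance, Lemma~\ref{lem:iso} shows that with probability at least $1/2$ the lightest good candidate is unique. Its monomial then appears in $\Pi$.
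\end{proof}

\subsection{Proof of Lemma~\ref{lem:dp}}

A \emph{state} at $x$ is a map $s\colon\beta(x)\to\{\NULL\}\cup(\Delta\times\{0,1\}^2)$. A partial candidate together with a cut pair has state $s$ if, for all $v\in\beta(x)$,
\[
s(v)=\begin{cases}(\bal_{F_1,F_2}(v),\,c_1(v),\,c_2(v))&\text{if }v\in U,\\ \NULL&\text{otherwise.}\end{cases}
\]
Let $DP_x(s)$ be the sum of the monomials of all these objects with state $s$. The only entry at the root is $\Pi$. Below, $y$ is the child of $x$, the state $s[v\to\sigma]$ extends $s$ by giving $v$ the value $\sigma$, and $[\,\cdot\,]$ around a statement denotes its indicator.

\paragraph*{Leaf.} We have $DP_x(\emptyset)=1$.

\paragraph*{Introduce Vertex.}
The new vertex $v$ meets no arc of $A_x$, so all entries that give it a nonzero balance vanish. The other entries are
\begin{align*}
DP_x(s[v\to\NULL])&=[v\notin T]\cdot DP_y(s),\\
DP_x(s[v\to(0,\gamma_1,\gamma_2)])&=[v\ne r\text{ or }\gamma_1=\gamma_2=0]\cdot DP_y(s).
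\end{align*}

\paragraph*{Forget Vertex.}
Condition (C1) now applies to the forgotten vertex $v$, so
\[
DP_x(s)=DP_y(s[v\to\NULL])+\zeta_1\sum_{\gamma_1,\gamma_2\in\{0,1\}}DP_y(s[v\to(0,\gamma_1,\gamma_2)]).
\]

\paragraph*{Introduce Arc.}
For the new arc $a=(u,v)$ we sum over the set $J=\{h:a\in F_h\}$. The empty set is always \emph{allowed}. A nonempty $J\subseteq\{1,2\}$ is allowed if $s(u),s(v)\neq\NULL$ and $s$ gives $c_h(u)=c_h(v)$ for all $h\in J$.

Obtain $s_J$ from $s$ by subtracting $[1\in J]$ from the balance of $v$ and adding $[2\in J]$ to the balance of $u$. If a balance leaves $\Delta$, read $DP_y(s_J)$ as zero, as (C2) requires. Then
\[
DP_x(s)=\sum_{J\text{ allowed}}\zeta_2^{[1\in J]}\,\zeta_3^{[J\ne\emptyset]}\,\zeta_4^{\sum_{h\in J}\omega(a,h)}\,DP_y(s_J).
\]

\paragraph*{Join.}
Let $y,y'$ be the children. Then $A_x=A_y\sqcup A_{y'}$ and $V_y\cap V_{y'}=\beta(x)$. Thus an object counted at $x$ splits uniquely into objects counted at $y$ and $y'$. Conversely, two such objects combine exactly when they agree on $U$, $c_1$ and $c_2$ within the bag, and their balance vectors sum to a vector with entries in $\Delta$. Their monomials multiply.

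Fix the set $U\cap\beta(x)$, say of size $q$, and the values of $c_1,c_2$ on it. The three tables become functions of the balance vector in $\Delta^q$, and they satisfy $DP_x=DP_y\star DP_{y'}$.

\paragraph*{Running Time.}
All polynomials that occur, including the intermediate values in Lemma~\ref{lem:conv}, have four variables and polynomially bounded degree. Each ring operation therefore takes polynomial time.

A node with a bag of size $k$ that is not a join takes time $O^*(13^k)$. By Lemma~\ref{lem:conv}, a join takes time
\[
O^*\Bigl(\sum_{q=0}^k\binom kq4^q\,3.9^q\Bigr)=O^*(16.6^k).
\]
If $T=V$, states containing $\NULL$ can be omitted, and the two bounds become $O^*(12^k)$ and $O^*(15.6^k)$. \qed

\section{Fast Truncated Convolution}\label{sec:conv}

In this section we prove Lemma~\ref{lem:conv}.

\subsection{Preliminaries}

A \emph{tensor} is a trilinear form over $\FF_2$ in three sets of variables $x_a,y_b,z_c$. Its \emph{support} is the set of triples $(a,b,c)$ with nonzero coefficient. We write $\oplus$ for the sum on disjoint variables, $\otimes$ for the Kronecker product, and $\langle n\rangle=\sum_{i=1}^nx_iy_iz_i$.

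The \emph{rank} $\mathrm R(\mathsf S)$ is the least number of products of three linear forms, one in each set of variables, that sum to $\mathsf S$. The \emph{asymptotic rank} is $\AR(\mathsf S)=\lim_m\mathrm R(\mathsf S^{\otimes m})^{1/m}$. A tensor $\mathsf S$ \emph{degenerates} to $\mathsf S'$ if linear substitutions over $\FF_2(\eps)$, one in each set of variables, turn it into $\mathsf S'+O(\eps)$. The \emph{border rank} of $\mathsf S$ is the least $n$ such that $\langle n\rangle$ degenerates to $\mathsf S$. Border rank is subadditive under sums and submultiplicative under $\otimes$.

We use three classical results, all valid over every field. A \emph{spectral point} is a map $\phi$ from tensors to nonnegative reals that is additive under $\oplus$, multiplicative under $\otimes$, nonincreasing under degeneration, and satisfies $\phi(\langle n\rangle)=n$.

\begin{lemma}[Strassen~\cite{Str88}; see also~\cite{AL}]\label{lem:dual}
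$\AR(\mathsf S)$ is the maximum of $\phi(\mathsf S)$ over all spectral points $\phi$.
\end{lemma}

A support is \emph{tight} if there are injective integer labelings of the three index sets such that the labels of every triple in the support sum to zero. The next lemma is Strassen's lower bound on the asymptotic subrank of such tensors, combined with the fact that every spectral point is at least the asymptotic subrank.

\begin{lemma}[Strassen~\cite{Str91}]\label{lem:tight}
Let $\mathsf S$ have tight support. Let $P_1,P_2,P_3$ be the marginals of a probability distribution on the support. Then $\phi(\mathsf S)\ge\min_h2^{H(P_h)}$ for every spectral point $\phi$, where $H$ denotes entropy in bits.
\end{lemma}

\begin{lemma}[Coppersmith and Winograd~\cite{CW90}]\label{lem:cw}
The tensor
\[
\mathsf{CW}_m=\sum_{i=1}^m(x_0y_iz_i+x_iy_0z_i+x_iy_iz_0)+x_0y_0z_{m+1}+x_0y_{m+1}z_0+x_{m+1}y_0z_0
\]
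has border rank at most $m+2$.
\end{lemma}

\subsection{Bounding the Asymptotic Rank}

The tensor of truncated convolution in one coordinate is
\[
\mathsf K=\sum_{\substack{a,b,c\in\Delta\\a+b+c=0}}x_ay_bz_c .
\]
We show that a convolution over $\ZZ_4^4$, after a small correction, yields both $\mathsf K^{\otimes4}$ and an independent second tensor. The value of the second tensor can then be subtracted from the cost. This strategy and its analysis by spectral points come from~\cite{CW82,Str88,AL}. Alman and Li~\cite{AL} use it to obtain the bound $3.931$ for the closely related small Coppersmith--Winograd tensor. In our version the second tensor has a slice in each of the three directions.

\begin{lemma}\label{lem:rank}
$\AR(\mathsf K)<3.9$.
\end{lemma}
\begin{proof}
Let $G=\ZZ_4^4$ and $\mathsf G=\sum_{a+b+c=0}x_ay_bz_c$, with $a,b,c\in G$. Convolution over $\ZZ_4$ is multiplication of polynomials modulo $X^4-1=(X+1)^4$. This is the specialization at $\eps=0$ of multiplication modulo $\prod_{j=1}^4(X+1+\eps^j)$. The latter has rank at most $4$ over $\FF_2(\eps)$, by evaluation at the four distinct roots. Hence $\mathsf G$ has border rank at most $4^4=256$.

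Regard $\Delta^4$ as a subset of $G$, and let $o=(2,2,2,2)$. Let $E\subseteq G$ consist of the vectors that have both a coordinate $0$ and a coordinate $2$. The sets $\Delta^4$, $\{o\}$ and $E$ are disjoint, and
\[
|E|=4^4-2\cdot3^4+2^4=110 .
\]
If one index of a term of $\mathsf G$ is $o$, the other two have the form $a$ and $o-a$. In each coordinate, the involution $a\mapsto o-a$ exchanges $0$ with $2$ and fixes $1$ and $-1$. It therefore maps $E$ to itself without fixed points.

Let $\mathsf C$ be the sum of the terms of $\mathsf G$ whose indices all lie in $\Delta^4\cup\{o\}$ and include $o$. Their index triples are the permutations of $(o,o,0)$ and of $(o,a,a)$ with $a\in\{-1,1\}^4$. So $\mathsf C$ is a copy of $\mathsf{CW}_{16}$. By Lemma~\ref{lem:cw}, $\mathsf G-\mathsf C$ has border rank at most $256+18=274$.

In $\mathsf G-\mathsf C$, multiply each variable by $1$, $\eps$ or $\eps^{-2}$ according as its index lies in $\Delta^4$, $E$ or $\{o\}$. Set all other variables to zero. Two kinds of terms remain.
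\begin{itemize}
\item A term without the index $o$ has nonnegative degree in $\eps$. The degree is zero exactly when all three indices lie in $\Delta^4$. Three elements of $\Delta$ sum to zero modulo $4$ only if they sum to zero in $\ZZ$. Hence the terms of degree zero form $\mathsf K^{\otimes4}$.
\item In a term with the index $o$, the other two indices are both in $E$ or both outside $E$. Terms of the second sort were removed with $\mathsf C$. Those of the first sort have degree zero and form
\[
\mathsf E=\sum_{a\in E}(x_oy_az_{o-a}+x_ay_oz_{o-a}+x_ay_{o-a}z_o).
\]
\end{itemize}
The two resulting tensors share no variable, so $\langle274\rangle$ degenerates to $\mathsf K^{\otimes4}\oplus\mathsf E$.

The support of $\mathsf E$ is tight: label $o$ by $0$, and label the two elements of the $j$th pair $\{a,o-a\}$ by $j$ and $-j$, for $j=1,\dots,55$. Under the uniform distribution on the support, each marginal gives probability $1/3$ to $o$ and $1/165$ to each element of $E$. Lemma~\ref{lem:tight} yields
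\[
\phi(\mathsf E)\ge(3\cdot165^2)^{1/3}=81675^{1/3}>43
\]
for every spectral point $\phi$, since $43^3=79507$. Consequently $\phi(\mathsf K)^4\le274-\phi(\mathsf E)<231$. As $3.9^4=231.3441$, Lemma~\ref{lem:dual} gives $\AR(\mathsf K)\le231^{1/4}<3.9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
By Lemma~\ref{lem:rank}, there is a constant $m$ for which $\mathsf K^{\otimes m}$ is a sum of $R\le3.9^m$ products of linear forms. Fix such an expression. By padding we may assume that $m$ divides $q$.

The value $(f\star g)(b)$ is the coefficient of $z_{-b}$ in $\mathsf K^{\otimes q}$ after substituting $f$ for $x$ and $g$ for $y$. Apply the fixed expression to the first $m$ coordinates. With $O(3^q)$ additions, this reduces the problem to $R$ truncated convolutions of dimension $q-m$. The number of operations thus satisfies $N(q)\le3.9^mN(q-m)+O(3^q)$, so $N(q)=O(3.9^q)$. Multiplications occur only in dimension zero and have the stated form.
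\end{proof}

\section{Induced Matchings}\label{sec:match}

In this section we prove Theorem~\ref{thm:match}, together with a variant for Steiner vertices that is needed in Section~\ref{sec:lb}.

\subsection{Preliminaries}

We consider arc sets on $W\cup\{r\}$, where $|W|=k$ and $r\notin W$. Loops are allowed; they do not affect $\ell(k)$.

\begin{definition}
An arc set $X$ is \emph{anchored} if every end of an arc of $X$ both reaches $r$ and is reachable from $r$ in $X$. Let $\ell^*(k)$ be the largest number of pairs $(A_i,B_i)$ of arc sets on $W\cup\{r\}$ such that $A_i\cup B_j$ is anchored exactly when $i=j$.
\end{definition}

If $X$ has a loop at every vertex of $W$, then $X$ is anchored exactly when $(W\cup\{r\},X)$ is strongly connected.

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
$\ell(k)\le12^k$.
\end{lemma}
\begin{proof}
Take a family as in the definition of $\ell(k)$. For each $i$, choose an out-branching $F_i^1$ and an in-branching $F_i^2$ of $A_i\cup B_i$, both rooted at $r$. Write $F_i^h=A_i^h\sqcup B_i^h$ with $A_i^h\subseteq A_i$ and $B_i^h\subseteq B_i$. The balance vector $b_i$ of $(A_i^1,A_i^2)$ vanishes at $r$ and has entries in $\Delta$. The balance vector of $(B_i^1,B_i^2)$ is $-b_i$. There are at most $3^k$ such vectors, so it suffices to show that at most $4^k$ indices share one.

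For $i,j$ in such a class, let $M_{ij}=1$ if both $A_i^1\cup B_j^1$ and $A_i^2\cup B_j^2$ weakly connect $W\cup\{r\}$, and let $M_{ij}=0$ otherwise. Modulo $2$, the entry $M_{ij}$ counts the pairs of maps $c_1,c_2\colon W\cup\{r\}\to\{0,1\}$ such that $c_h(r)=0$ and $c_h$ is constant on every arc of $A_i^h$ and of $B_j^h$. Each of the $4^k$ possible pairs contributes a matrix of rank at most one. So $M$ has rank at most $4^k$ over $\FF_2$.

Clearly $M_{ii}=1$. Suppose that $M_{ij}=1$ and $|A_i^1|\le|A_j^1|$. Then $|A_i^1|+|B_j^1|\le k$. Since $b_i=b_j$, also $|A_i^2|+|B_j^2|=|A_i^1|+|B_j^1|\le k$. Connectivity now forces both unions to be disjoint and to be spanning trees. Their balance vector is $b_i-b_j=0$. By Lemma~\ref{lem:trees}, $A_i\cup B_j$ is strongly connected, and so $i=j$.

Ordering the indices by $|A_i^1|$ therefore makes $M$ triangular with unit diagonal. Hence the class has at most $4^k$ members.
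\end{proof}

\subsection{A Recursive Construction}

\begin{lemma}\label{lem:rec}
If $k=2p+u_1+u_2+u_3$ for nonnegative integers $p,u_1,u_2,u_3$, then
\[
\ell^*(k)\ge\binom{k}{p,p,u_1,u_2,u_3}\,\ell(p).
\]
If $u_3=0$, the same lower bound holds for $\ell(k)$.
\end{lemma}
\begin{proof}
Let $(A_i,B_i)$, $1\le i\le\ell(p)$, be a family on $\{1,\dots,p\}\cup\{r\}$ as in the definition of $\ell(p)$. Fix a linear order on $W$. Consider an ordered partition $\pi=(P,Q,L,R,N)$ of $W$ into parts of sizes $p,p,u_1,u_2,u_3$. Write $P=\{x_1<\dots<x_p\}$ and $Q=\{y_1<\dots<y_p\}$, and put $x_r=y_r=r$. Let $O$ be the set of loops at the vertices of $W\setminus N$. Define
\begin{align*}
A_{\pi,i}&=O\cup\{(x_u,y_v):(u,v)\in A_i\}\cup\{(x_v,y_v):1\le v\le p\}\cup\{(r,w),(w,r):w\in L\},\\
B_{\pi,i}&=O\cup\{(y_u,x_v):(u,v)\in B_i\}\cup\{(y_v,x_v):1\le v\le p\}\cup\{(r,w),(w,r):w\in R\}.
\end{align*}
We claim that $A_{\pi,i}\cup B_{\pi',j}$ is anchored exactly when $(\pi,i)=(\pi',j)$.

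Suppose it is anchored, and write $\pi'=(P',Q',L',R',N')$. Because of the loops, every vertex of $W\setminus(N\cap N')$ needs an entering and a leaving arc that are not loops. The vertices of $W$ that receive such arcs are as follows.
\[
\begin{array}{c|cc}
&\text{entering arc}&\text{leaving arc}\\\hline
A_{\pi,i}&Q\cup L&P\cup L\\
B_{\pi',j}&P'\cup R'&Q'\cup R'
\end{array}
\]
A vertex of $R$ must get both arcs from $B_{\pi',j}$, so $R\subseteq R'$. Symmetrically, $L'\subseteq L$. Comparing sizes gives $R=R'$ and $L=L'$. A vertex of $P$ must get its entering arc from $B_{\pi',j}$. It is not in $R'=R$, so it lies in $P'$. Hence $P=P'$, and leaving arcs show in the same way that $Q=Q'$. Thus $\pi=\pi'$.

Now let $\pi=\pi'$. No arc meets $N$. Each vertex of $L\cup R$ forms a directed $2$-cycle with $r$, and each $x_v\in P$ forms one with $y_v$. Contracting these cycles leaves $A_i\cup B_j$, up to loops. So the union is anchored exactly when $A_i\cup B_j$ strongly connects $\{1,\dots,p\}\cup\{r\}$, that is, when $i=j$. This proves the claim.

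If $u_3=0$, every vertex of $W$ has a loop, so the same family bounds $\ell(k)$.
\end{proof}

\begin{lemma}\label{lem:growth}
$\liminf_k\ell(k)^{1/k}\ge4+2\sqrt3$ and $\liminf_k\ell^*(k)^{1/k}\ge5+2\sqrt3$.
\end{lemma}
\begin{proof}
Let $\lambda=\liminf_k\ell(k)^{1/k}$, which lies in $[1,12]$ by Lemma~\ref{lem:upper}. Fix $0<d<\sqrt\lambda$, so that $\ell(p)\ge d^{2p}$ for all large $p$. For $s\in\{2,3\}$, choose integers
\[
p=\frac{dk}{2d+s}+O(1),\qquad u_1,\dots,u_s=\frac{k}{2d+s}+O(1),\qquad 2p+u_1+\dots+u_s=k .
\]
Stirling's formula gives
\[
\binom{k}{p,p,u_1,\dots,u_s}d^{2p}\ge\frac{(2d+s)^k}{k^{O(1)}}.
\]
Apply Lemma~\ref{lem:rec}, and let $d$ tend to $\sqrt\lambda$. For $s=2$, with $u_3=0$, we get $\lambda\ge2\sqrt\lambda+2$. This means $\sqrt\lambda\ge1+\sqrt3$, that is, $\lambda\ge4+2\sqrt3$. For $s=3$ we get $\liminf_k\ell^*(k)^{1/k}\ge2\sqrt\lambda+3\ge5+2\sqrt3$.
\end{proof}

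Lemmas~\ref{lem:upper} and~\ref{lem:growth} prove Theorem~\ref{thm:match}.

\section{Lower Bound for Pathwidth}\label{sec:lb}

As in the lower bound for Hamiltonicity of Cygan, Kratsch and Nederlof~\cite{CKN}, we use an induced matching to carry a partial assignment across a separator. We first show how to impose Boolean constraints on the choice of arcs.

\subsection{Constraining the Selected Arcs}

Let $H=(V_H,E_H)$ be a directed multigraph, possibly with loops, and let $r\in V_H$. Let $\varphi$ be a CNF formula whose variables are the arcs of $H$. We identify an assignment with its set $Y\subseteq E_H$ of true variables.

The following construction adapts the textbook reduction from SAT to directed Hamiltonian path~\cite{Sip}. The digraph $D$ contains the vertices $V_H$, none of the arcs of $H$, and one vertex for each clause. For every arc $e=(u,v)\in E_H$, let $m$ be one more than the number of occurrences of $e$ in $\varphi$, and add:
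\begin{itemize}
\item a \emph{rail} of new vertices $w_0,\dots,w_{3m}$, with arcs in both directions between consecutive vertices;
\item the four \emph{external} arcs $(u,w_0)$, $(w_{3m},v)$, $(r,w_{3m})$ and $(w_0,r)$;
\item for the $j$th occurrence of $e$, say in clause $C$, a \emph{detour} $w_{3j-2}\to C\to w_{3j-1}$ if the occurrence is positive, and $w_{3j-1}\to C\to w_{3j-2}$ if it is negative.
\end{itemize}
Let $I$ be the set of all rail and clause vertices, and put $t=|I|+|E_H|$.

\begin{lemma}\label{lem:rails}
The \textsc{SCSS} instance $(D,I\cup\{r\},t)$ is positive if and only if some anchored set $Y\subseteq E_H$ satisfies $\varphi$. The \textsc{SCSpS} instance $(D,t)$ is positive if and only if some $Y\subseteq E_H$ with $(V_H,Y)$ strongly connected satisfies $\varphi$.
\end{lemma}
\begin{proof}
Let $Y$ satisfy $\varphi$. Traverse the rail of each $e=(u,v)\in Y$ forwards, from $u$ to $v$. Traverse every other rail backwards, from $r$ to $r$. For each clause, choose one true literal and take its detour in place of the corresponding rail arc. Call any arc set obtained in this way a \emph{routing} of $Y$.

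A routing has exactly $t$ arcs, and it is a subdivision of $Y$ together with loops at $r$. It therefore puts all of $I$ in the strong component of $r$ exactly when $Y$ is anchored. It strongly connects $V(D)$ exactly when $(V_H,Y)$ is strongly connected.

It remains to prove the following: if $|X|\le t$ and $X$ puts $I$ in the strong component of $r$, then $X$ is a routing of a satisfying assignment.

\emph{Degrees.} Every vertex of $I$ has an entering and a leaving arc in $X$. Since no arc lies within $V_H$,
\[
2|X|=2|I|+\sum_{w\in I}(\deg_X(w)-2)+|\{a\in X:a\text{ is external}\}|,
\]
where $\deg_X$ is the total degree. Suppose that $X$ has no external arc at the end $w_0$ of some rail. Then $X$ contains both arcs between $w_0$ and $w_1$. It also enters and leaves $\{w_0,w_1\}$ at $w_1$, so $\deg_X(w_1)\ge4$. The same holds at the other end, whose neighbor $w_{3m-1}$ is distinct from $w_1$.

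Each of the $2|E_H|$ rail ends thus contributes at least $1$ to the last two terms of the identity. It contributes at least $2$ unless it has exactly one external arc in $X$. As $|X|\le t$, every rail end has exactly one external arc, and every vertex of $I$ has in-degree and out-degree one. In particular, $X$ has no directed cycle within $I$, because such a cycle would be cut off from $r$.

\emph{Directions.} It follows that every vertex $w_{3j}$ is passed either forwards or backwards. Suppose that $w_{3j-3}$ and $w_{3j}$ are passed in opposite directions. Then their two arcs to the set $S=\{w_{3j-2},w_{3j-1}\}$ both enter $S$ or both leave $S$. Equally many arcs of $X$ enter and leave $S$, and the detour offers at most one arc in each direction. This is a contradiction, so each rail has a single direction.

On a forward rail, $w_{3j-2}$ is entered from $w_{3j-3}$, and $w_{3j-1}$ is left towards $w_{3j}$. The remaining arcs of $X$ at these two vertices must form either the arc $(w_{3j-2},w_{3j-1})$ or a whole positive detour. Symmetrically, a backward rail uses only rail arcs and whole negative detours. Every clause vertex is visited exactly once. Hence the set $Y$ of arcs with forward rails satisfies $\varphi$, and $X$ is a routing of $Y$.
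\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

We start with \textsc{SCSS}. Put $c=5+2\sqrt3$. By Lemma~\ref{lem:growth}, there are positive integers $k,b$, depending only on $\eps$, with
\[
(c-\eps)^k<2^b\le\ell^*(k).
\]
Fix a family $(A_i,B_i)$, $i\in\{0,1\}^b$, as in the definition of $\ell^*(k)$. Let $\psi$ be a $3$-CNF formula without empty clauses, given with a path decomposition of width $p$ of its primal graph.

\subparagraph*{Registers and Events.}
Greedily assign the variables to $p+1$ \emph{slots} so that variables sharing a bag get different slots. Assign each clause to a bag that contains its variables. Group the slots into $g=\lceil(p+1)/b\rceil$ \emph{registers}, each holding $b$ bits.

Scan the bags in order and create a sequence of \emph{events}. For each bag, first create a \emph{reset} for every variable that appears there for the first time. A reset may change the bit in that variable's slot and preserves all other bits. Then create a \emph{test} for every clause assigned to the bag. A test preserves all bits and requires the bits in the slots of its variables to satisfy the clause. An event \emph{touches} the at most three registers that contain its slots. Finally, give each register an initial event at the start and a final event at the end, which touch it and impose no condition.

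A \emph{period} of a register is the interval between two consecutive events that touch it. A \emph{run} assigns a content in $\{0,1\}^b$ to every period, in such a way that all events are respected. The slot of a variable does not change between its reset and the end of its last bag. Hence a run exists if and only if $\psi$ is satisfiable.

\subparagraph*{Construction.}
The multigraph $H$ has a vertex $r$ and, for every period $\tau$, a set $W_\tau$ of $k$ new vertices. On $W_\tau\cup\{r\}$ we place two parallel copies of the complete digraph with loops. The arcs of the first copy \emph{belong to} the event that starts $\tau$. Those of the second belong to the event that ends $\tau$.

For every event we constrain the arcs that belong to it. There must be a choice of contents for the periods it ends and starts, respecting the event, such that:
\begin{itemize}
\item for each period it ends, with chosen content $j$, the selected arcs of the second copy form $B_j$;
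\item for each period it starts, with chosen content $i$, the selected arcs of the first copy form $A_i$.
\end{itemize}
This constraint involves at most $6(k+1)^2$ arcs, so it is expressed by a CNF formula of constant size. Let $\varphi$ be the conjunction of these formulas, and construct $D$ from $(H,\varphi)$ as above. All of this takes polynomial time.

\subparagraph*{Correctness.}
Let $Y$ satisfy $\varphi$. On $W_\tau\cup\{r\}$ it selects $A_i\cup B_j$, where $i$ and $j$ are the contents chosen for $\tau$ by its two bounding events. Different periods share only the vertex $r$. So $Y$ is anchored exactly when each of these sets is anchored, which means that $i=j$ for every period. An anchored satisfying set therefore defines a run, and every run defines such a set. By Lemma~\ref{lem:rails}, the \textsc{SCSS} instance is positive if and only if $\psi$ is satisfiable.

\subparagraph*{Width and Running Time.}
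For each event, in order, form one bag. It contains $r$, the sets $W_\tau$ of all periods that are current just before or just after the event, and the rail and clause vertices of that event. There are at most $g+3$ such periods and $O(1)$ such rail and clause vertices. Each arc of $H$ belongs to one event and occurs only in that event's clauses, and each $W_\tau$ lies in consecutive bags. We thus obtain a path decomposition of $D$ of width
\[
gk+O(1)\le (k/b)\,p+O(1).
\]
An $O^*((c-\eps)^{\pw})$ algorithm for \textsc{SCSS} would decide $\psi$ in time $O^*((c-\eps)^{kp/b})$. Since $(c-\eps)^{k/b}<2$, this contradicts pw-SETH.

For \textsc{SCSpS}, take $c=4+2\sqrt3$ and a family as in the definition of $\ell(k)$. The graph $(V_H,Y)$ is strongly connected exactly when its restriction to every $W_\tau\cup\{r\}$ is. The same argument then applies with the second statement of Lemma~\ref{lem:rails}. Both reductions are deterministic, so they also apply to randomized algorithms. \qed

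\section{Future Research Directions}\label{sec:open}

The main gap is between the bases $5+2\sqrt3$ and $13$ for pathwidth. The reduction of Section~\ref{sec:lb} works with any family of pairs, so a better lower bound on the growth rate of $\ell$ or $\ell^*$ would strengthen Theorem~\ref{thm:lb} directly.

\begin{question}
Is $\ell(k)=(4+2\sqrt3+o(1))^k$? If so, can \textsc{SCSS} be solved in time $O^*((5+2\sqrt3)^{\pw})$?
\end{question}

The difference between our bounds for treewidth and pathwidth comes entirely from the joins. Our proof gives the base $1+4\AR(\mathsf K)+\eps$ for every $\eps>0$, and we have no reason to think that Lemma~\ref{lem:rank} is optimal.

\begin{question}
Can \textsc{SCSS} be solved in time $O^*(13^{\tw})$, perhaps with a certificate of strong connectivity whose joins avoid truncated convolution?
\end{question}

\end{document}
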